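\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}

\begin{document}

\title[Most Finite Hyperfields Are Nonquotient]{A Counting Proof that Most Finite Hyperfields Are Nonquotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof that the proportion of quotient hyperfields among the hyperfields of order $n$ tends to zero.
Hobby proved this for even $n$, and Le and Lowen for all $n$.
Our proof covers all $n$, gives an explicit exponential rate, and uses neither Ramsey theory nor the Weil bounds.
The new step is a pigeonhole argument that treats finite and infinite fields together.
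It shows that a multiplicative subgroup $G$ of index $r$ in a field $F$ has $G-G=F$ as soon as $|F|>(r+1)r^r$.
\end{abstract}

\maketitle

\section{Introduction}

A hyperfield is like a field, except that the sum of two elements is a set.
The standard examples are Krasner's quotients $F/G$, where $F$ is a field and $G$ is a subgroup of $F^\times$ (see Example \ref{quotient}).
Krasner \cite{Kra83} asked whether there are any others, and Massouros \cite{Mas85} found some.
Write $H_r$ for the number of hyperfields of order $r+1$, up to isomorphism, and $Q_r$ for the number of these that are quotients.
M.~Baker and T.~Jin \cite{BJ21} conjectured that $Q_r/H_r\to 0$.

D.~Hobby \cite[Theorem 4.10]{Hob25} proved the conjecture for odd $r$.
He described addition as a choice of {\em blocks}, and estimated the number of choices that solve a system of linear inequalities.
T.~Le and C.~Lowen \cite{LL26} then proved it for all $r$ by choosing the blocks at random.
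They obtained $Q_r/H_r\le e^{-\Omega(r)}$, along with results on skew fields and an asymptotic count of hyperfields, which we do not pursue.

The deep part of the problem has been the bound on the number of quotients.
The two standard criteria, both found in \cite{BJ21} and both used in \cite{Hob25}, have unrelated proofs.
For finite fields, the Davenport--Hasse case of the Weil bounds determines $F/G$ when $G$ has index $r$ and $|F|\ge r^4$.
For infinite fields, $G-G=F$ whenever $G$ has finite index.
Bergelson and Shapiro \cite{BS92} proved this with amenability and Ramsey's theorem, and Turnwald \cite{Tur94} proved it with the Hales--Jewett theorem.
Our contribution is to replace both criteria by one short counting argument.
Beyond the definitions, all we need about fields is that a finite field is determined by its size and has a cyclic multiplicative group.

Section 2 recalls the definitions.

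Section 3 shows that most choices of blocks give hyperfields.
The ideas there are due to Hobby and to Le and Lowen, and we give direct proofs of the two facts we need.

Section 4 contains the new argument.
It shows that $G-G=F$ in every field, finite or infinite, with more than $(r+1)r^r$ elements.
This threshold is large, but it is negligible beside the roughly $2^{r^2/6}$ choices of blocks.
So the fields below it need only be counted, and their quotients need never be examined.

Section 5 compares the two counts.
Theorem \ref{main} states that
\[
Q_r/H_r\le 2^{-r/2+(\log_2 r)^2+2}
\]
for all large $r$.
For odd $r$, the case treated by Hobby, the term $-r/2$ improves to $-r$.

\section{Preliminaries}

\begin{mydef}
A {\em hyperfield} is a set $H=H^\times\sqcup\{0\}$, where $H^\times$ is an abelian group under multiplication and $0\cdot x=x\cdot 0=0$, together with a nonempty set $x+y\subseteq H$ for each $x,y\in H$.
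Sums involving sets are formed by taking unions.
The following must hold for all $x,y,z\in H$.
\begin{enumerate}
\item $x+y=y+x$ and $(x+y)+z=x+(y+z)$.
\item $z(x+y)=zx+zy$.
\item $0+x=\{x\}$, and there is exactly one element $-x$ with $0\in x+(-x)$.
\item (Reversibility) If $x\in y+z$, then $z\in x+(-y)$.
\end{enumerate}
\end{mydef}

Multiplying $0\in 1+(-1)$ by $x$ shows that $-x=(-1)x$, and in particular $(-1)^2=1$.
By the uniqueness of negatives,
\begin{equation}\label{zero}
0\in (x+y)+z \quad\text{iff}\quad -z\in x+y.
\end{equation}

\begin{myeg}\label{quotient}
Let $F$ be a field and let $G$ be a subgroup of $F^\times$.
The sets $[a]=aG$ for $a\in F$ form a hyperfield $F/G$, with
\[
[a][b]=[ab],\qquad [a]+[b]=\{[c] : c\in aG+bG\}.
\]
A hyperfield isomorphic to one of these is a {\em quotient hyperfield}.
If $G$ has index $r$, then $F/G$ has order $r+1$.
If the difference set $G-G$ is all of $F$, then $1+(-1)$ is all of $F/G$.
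\end{myeg}

\section{Hyperfields from blocks}

Throughout this section $M$ is an abelian group of order $r$, with a chosen element $-1$ of order $1$ or $2$.
We write $-x$ for $(-1)x$.

\begin{mydef}
Two triples in $M^3$ are in the same {\em block} if one is obtained from the other by permuting the entries and multiplying them all by one element of $M$.
The number of blocks is denoted by $b$.
\end{mydef}

This symmetric form of the definition is the one in \cite[Section 2]{LL26}, where blocks are called hexagons and are traced to work of Semple, of Pendavingh and van Zwam, and of Baker and Lorscheid.
Hobby's pair $(x,y)$ corresponds to the triple $(x,1,-y)$.

A block has at most $6$ triples with a given first entry, since the permutation and the first entry together determine the multiplier.
There are $r^2$ triples with first entry $1$, so
\begin{equation}\label{blocks}
b\ge r^2/6.
\end{equation}

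\begin{mydef}
Let $N\subseteq M^3$ be a union of blocks.
The structure $H_N$ is $M\sqcup\{0\}$, with $0\cdot x=x\cdot0=0$ and $0+x=x+0=\{x\}$ for all $x$, and with the remaining sums defined as follows.
For $x,y,z\in M$,
\[
z\in x+y \ \text{ iff }\ (x,y,-z)\in N,
\qquad\text{and}\qquad
0\in x+y \ \text{ iff }\ y=-x.
\]
\end{mydef}

The set $N$ can be read off from the addition of $H_N$.
Every hyperfield with multiplicative group $M$ and the given $-1$ is of the form $H_N$.
Indeed, the triples in $M^3$ with $0\in x+y+z$ form a union of blocks by axioms (1) and (2), and equation \eqref{zero} shows that this union gives the right addition.

In the other direction, we use the following condition.
It is equivalent to condition $(\star)$ of \cite{LL26}, and appears as a property of ample hyperfields in \cite[Lemma 5.4]{Hob25}.
The two lemmas after it are essentially due to Le and Lowen.

\begin{mydef}
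A union of blocks $N$ is {\em linked} if for all $x,y,z,w\in M$ there is some $t\in M$ with $(x,y,t)\in N$ and $(z,w,t)\in N$.
\end{mydef}

\begin{lem}\label{linked}
If $N$ is linked, then $H_N$ is a hyperfield.
\end{lem}

\begin{proof}
Sums are nonempty because $N$ is linked.
Commutativity and distributivity hold because $N$ is a union of blocks, and axiom (3) holds by construction.

Associativity is immediate if one of the three terms is $0$, so let $x,y,z\in M$.
Given $w\in M$, choose $t$ with $(x,y,t)$ and $(-z,w,t)$ in $N$.
The first triple gives $-t\in x+y$.
The second is in the block of $(-t,z,-w)$, so $w\in(-t)+z$.
Thus $(x+y)+z$ contains all of $M$.
It contains $0$ iff $-z\in x+y$, that is, iff $(x,y,z)\in N$.
This description is symmetric in $x$, $y$ and $z$, so $(x+y)+z=(y+z)+x=x+(y+z)$.

Finally, if $x\in y+z$, then $0\in(-x)+y+z$.
Multiplying by $-1$ gives $0\in x+(-y)+(-z)$, and so $z\in x+(-y)$.
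\end{proof}

\begin{lem}\label{most}
The proportion of the $2^b$ unions of blocks that are not linked is at most $r^4(3/4)^{r/24}$.
\end{lem}

\begin{proof}
Put each block into $N$ independently with probability $1/2$.
Fix $x,y,z,w\in M$, and say that $t\in M$ {\em uses} the blocks of $(x,y,t)$ and $(z,w,t)$.
A block is used by at most $12$ elements, so each $t$ shares a block with at most $24$ elements, itself included.
Choosing greedily, we get at least $r/24$ elements $t$, no two of which share a block.
For these $t$, the events that both $(x,y,t)$ and $(z,w,t)$ lie in $N$ are independent, and each has probability at least $1/4$.
So they all fail with probability at most $(3/4)^{r/24}$.
Now sum over the $r^4$ choices of $x,y,z,w$.
\end{proof}

\section{Quotients of large fields}

In this section $F$ is any field, finite or infinite, and addition is the ordinary addition of $F$.
We want two distinct points that lie together in some translate of each coset of $G$.
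To find them we start with a large finite set and cut it down once for each coset.
The next lemma shows that each cut need only cost a factor of $r$.

\begin{lem}\label{translate}
Suppose that $C\subseteq F$ and $F=a_1C\cup\dots\cup a_rC$, where $a_1,\dots,a_r\in F^\times$.
Then for every finite nonempty $A\subseteq F$, some translate $s+C$ contains at least $|A|/r$ elements of $A$.
\end{lem}

\begin{proof}
Let $m$ be the largest number of elements of $A$ in a translate of $C$.
Every $(x_1,\dots,x_r)\in A^r$ satisfies
\[
a_1x_1+\dots+a_rx_r\in a_iC
\]
for some $i$.
Once $i$ and all the $x_j$ with $j\ne i$ are fixed, this condition confines $x_i$ to a translate of $C$, leaving at most $m$ choices for it.
Hence $|A|^r\le r\,|A|^{r-1}m$, which gives $m\ge |A|/r$.
\end{proof}

\begin{mythm}\label{difference}
Let $G$ be a subgroup of index $r$ in $F^\times$.
If $|F|>(r+1)r^r$, then $G-G=F$.
\end{mythm}

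\begin{proof}
Let $a_1G,\dots,a_rG$ be the cosets of $G$, and put $C_i=a_iG\cup\{0\}$.
For each $i$ we have $F=a_1C_i\cup\dots\cup a_rC_i$, so Lemma \ref{translate} applies to $C_i$.
Start with any finite set $A_0\subseteq F$ of more than $(r+1)r^r$ elements.
For $i=1,\dots,r$ in turn, choose $s_i\in F$ so that
\[
A_i=A_{i-1}\cap(s_i+C_i)
\]
has at least $|A_{i-1}|/r$ elements.
Then $|A_r|>r+1$, so $A_r$ has two distinct elements $x$ and $y$ outside $\{s_1,\dots,s_r\}$.

For every $i$, both $x-s_i$ and $y-s_i$ lie in $a_iG$.
Subtracting gives $(x-y)/a_i\in G-G$.
Since $x\neq y$, the elements $(x-y)/a_i$ represent all the cosets of $G$.
But $G-G$ is closed under multiplication by $G$ and contains $0$, so it is all of $F$.
\end{proof}

What is new here is the proof.
Turnwald \cite{Tur94} obtains the same conclusion, by deeper methods, whenever $|F|\ge(r-1)^4+4r$.
His argument for infinite fields also sorts linear combinations of coset representatives by their cosets, and then applies the Hales--Jewett theorem.
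Lemma \ref{translate} is a finite form of the known principle that a set is additively large if finitely many of its dilates cover the ring; see \cite{BS92} and \cite{BG16}.

\section{Counting hyperfields}

We can now compare the number of quotients with the number of all hyperfields.
By Section 3, most unions of blocks give hyperfields.
By Section 4, a quotient either comes from one of a few small fields or contains a fixed list of blocks, and we will see that this list has length at least $r/2$.

\begin{mythm}\label{main}
For all sufficiently large $r$,
\[
H_r\ge 2^{r^2/6-(\log_2 r)^2-1}
\qquad\text{and}\qquad
Q_r/H_r\le 2^{-r/2+(\log_2 r)^2+2}.
\]
If $r$ is also odd, then $Q_r/H_r\le 2^{-r+(\log_2 r)^2+2}$.
In particular, $Q_r/H_r\to0$ as $r\to\infty$.
\end{mythm}

\begin{proof}
Call the isomorphism class of the pair $(H^\times,-1)$ the {\em type} of a hyperfield $H$.
Fix a pair $(M,-1)$ as in Section 3, and let $k\in\{1,2\}$ be the order of $-1$.
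Let $h$ be the number of isomorphism classes of hyperfields of this type, and let $q$ be the number of these that are quotients.

We first bound $h$.
For large $r$ we have $r^4(3/4)^{r/24}\le1/2$, so Lemmas \ref{linked} and \ref{most} show that at least $2^{b-1}$ of the structures $H_N$ are hyperfields.
An isomorphism from $H_N$ to $H_{N'}$ restricts to an automorphism of $M$ taking $N$ to $N'$.
Adjoining a new element to a subgroup at least doubles its size, so $M$ is generated by at most $\log_2r$ elements and has at most $r^{\log_2r}$ automorphisms.
Therefore
\begin{equation}\label{lower}
h\ge 2^{b-(\log_2r)^2-1}.
\end{equation}
With \eqref{blocks}, this gives the bound on $H_r$.

Next we bound $q$.
There is at most one field of each finite size, and its cyclic multiplicative group has at most one subgroup of index $r$.
So the fields with at most $(r+1)r^r$ elements contribute at most $(r+1)r^r$ classes.
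If $H_N$ is a quotient of any larger field, then $1+(-1)=H_N$ by Theorem \ref{difference}.
In that case $N$ contains all $r$ triples $(1,-1,t)$ with $t\in M$.

A block contains at most $k$ of these triples.
For suppose that $(g,-g,gt)$ can be permuted to give $(1,-1,u)$.
One of the entries $g$ and $-g$ lands in the first two places, so $g=\pm1$.
Comparing the products of the entries gives $u=g^3t=\pm t$.
Thus $N$ must contain a fixed list of at least $r/k$ blocks, and
\begin{equation}\label{upper}
q\le (r+1)r^r+2^{b-r/k}\le 2^{b-r/k+1}.
\end{equation}
The last step holds for large $r$, since $b-r/k\ge r^2/6-r$ by \eqref{blocks}.

Together, \eqref{lower} and \eqref{upper} give
\[
q\le 2^{-r/k+(\log_2r)^2+2}\,h,
\]
and how large $r$ must be does not depend on the type.
We always have $k\le2$, and $k=1$ when $r$ is odd.
Summing over all types with $|M|=r$ gives both bounds on $Q_r/H_r$.
\end{proof}

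The theorem also shows that for large $r$ at least half of the hyperfields of order $r+1$ are nonquotient.
So there are at least $2^{r^2/6-(\log_2r)^2-2}$ nonquotient hyperfields of that order, which recovers the growth statement in \cite{Hob25} as well.

\begin{thebibliography}{Hob25}

\bibitem[BG16]{BG16}
V.~Bergelson and D.~Glasscock,
\emph{On the interplay between additive and multiplicative largeness and its combinatorial applications},
arXiv:1610.09771, 2016.

\bibitem[BJ21]{BJ21}
M.~Baker and T.~Jin,
\emph{On the structure of hyperfields obtained as quotients of fields},
Proc. Amer. Math. Soc. \textbf{149} (2021), 63--70.

\bibitem[BS92]{BS92}
V.~Bergelson and D.~B.~Shapiro,
\emph{Multiplicative subgroups of finite index in a ring},
Proc. Amer. Math. Soc. \textbf{116} (1992), 885--896.

\bibitem[Hob25]{Hob25}
D.~Hobby,
\emph{Blocks in finite hyperfields},
arXiv:2507.18908, 2025.

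\bibitem[Kra83]{Kra83}
M.~Krasner,
\emph{A class of hyperrings and hyperfields},
Internat. J. Math. Math. Sci. \textbf{6} (1983), 307--311.

\bibitem[LL26]{LL26}
T.~Le and C.~Lowen,
\emph{On the asymptotic behavior of finite hyperfields},
arXiv:2603.19205, 2026.

\bibitem[Mas85]{Mas85}
C.~G.~Massouros,
\emph{Methods of constructing hyperfields},
Internat. J. Math. Math. Sci. \textbf{8} (1985), 725--728.

\bibitem[Tur94]{Tur94}
G.~Turnwald,
\emph{Multiplicative subgroups of finite index in a division ring},
Proc. Amer. Math. Soc. \textbf{120} (1994), 377--381.

\end{thebibliography}

\end{document}
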